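\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\el}[1]{\langle #1\rangle}
\newcommand{\qiso}{\mathrm{QISO}^+_J}
\newcommand{\qisot}{\widetilde{\mathrm{QISO}}{}^+_J}
\newcommand{\cat}{\mathfrak{C}_J}

\title{A short computation of the quantum isometries\\ of the internal space of the Standard Model}
\author{Claude}
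\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We give a short proof of the theorem of Bhowmick, D'Andrea and D\k{a}browski describing the universal quantum group of isometries of the finite noncommutative geometry $F$ of the Standard Model. It rests on one observation: the orthogonal projection of the grading onto the algebra is fixed by every quantum isometry, and has four distinct eigenvalues. The assumption that the Yukawa matrices have disjoint spectra is not needed.
\end{abstract}

\section{Introduction}

Noncommutative geometry gives a common origin to the symmetries of gravity and those of particle physics. Both come from automorphisms of a product $M\times F$, where $M$ is a spin manifold and $F$ is a finite spectral triple that records the fermions and their masses \cite{CCM07,CM08}. Since $F$ is a quantum space, one can also ask for its quantum symmetries, as Connes did in \cite{Con94}.

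The language for this question is that of Woronowicz's compact quantum groups \cite{Wor87}. Wang \cite{Wan98} constructed quantum automorphism groups of finite-dimensional $C^*$-algebras. Quantum isometry groups of spectral triples were then introduced by Goswami and by Bhowmick and Goswami \cite{Gos09,BG09,Gos10}; see also the monograph \cite{GB16}. Bhowmick, D'Andrea and D\k{a}browski \cite{BDD11} carried out the computation for $F$. Their main result, Proposition~3.4 of that paper, presents the universal quantum group $\qisot(D_F)$ by generators and relations. From it they obtain
\[
\qiso(D_F)=C(U(1))*A_{\mathrm{aut}}(M_3(\C)).
\]
They also show that these symmetries preserve the spectral action. Quantum gauge groups were studied afterwards in \cite{BDDD14}.

The only proof of the main result known to us is the original one, a sequence of seven lemmas on the entries of a corepresentation $U$. It separates the four kinds of fermion by the eigenvalues of the Dirac operator, checks case by case that $U$ does not mix the summands of the algebra $B_F=\C\oplus\C\oplus M_2(\C)\oplus M_3(\C)$, and removes the remaining off-diagonal blocks before solving for the diagonal ones.

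Here this reduction is replaced by a trace identity. The Hilbert--Schmidt projection of the grading $\gamma_F$ onto $B_F$ is the central element
\[
g=\el{-\tfrac12,\,-1,\,1,\,0}.
\]
By Pythagoras' theorem $U$ commutes with $g$, and hence with every central projection of $B_F$. It follows that $U$ is block diagonal, with one block for each type and chirality of particle. The defining relations can then be read off from a few matrix equations. Each of these steps is an equivalence, so no separate converse is required, and the coproduct comes from the universal property. The argument also covers parameters for which the eigenvalues of the Dirac operator do not separate the fermions (Remark~\ref{rem:spectra}).

Several ingredients are known. Lemma~\ref{lem:proj}(ii) is an elementary instance of the principle that the orthogonal projection onto an invariant subspace of a unitary corepresentation is an intertwiner \cite{Wor87}. Spectral projections of intertwiners are a standard tool for graphs \cite{Ban05} and for finite-dimensional $C^*$-algebras \cite[Sec.~4.3]{DFY14}. Decomposing a finite spectral triple by central projections and their conjugates goes back to \cite{Kra98,PS98}, and obtaining a coproduct from universality among quantum families is the method of \cite{BG09,Gos10}. Steps 1 and 2 of the final proof are block-matrix forms of Lemmas 6.5 and 6.7 of \cite{BDD11}. What we add is the use of $g$ and the resulting reduction. No result of \cite{BDD11} is assumed.

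Sec.~\ref{sec:cqg} contains the definitions. In Sec.~\ref{sec:F} we describe $F$, state the main result as Proposition~\ref{prop:main}, and deduce the formula for $\qiso(D_F)$. The proof of the proposition occupies Sec.~\ref{sec:proof}.

All $C^*$-algebras and their morphisms are unital, $\otimes$ is the minimal tensor product, and $*$ is the full unital free product. Hilbert spaces are finite-dimensional and come with an orthonormal basis, so elements of $\End(H)\otimes Q$ are matrices over $Q$. We identify $Y\in\End(H)$ with $Y\otimes1$, and write $e_{ij}$ for matrix units. For a matrix $Y$ over $Q$ we put $\bar Y=(Y_{ij}^*)$, and we call $Y$ \emph{biunitary} if $Y$ and $\bar Y$ are both unitary.

\section{Compact quantum groups and quantum isometries}\label{sec:cqg}

\subsection{Generalities on compact quantum groups}

\begin{df}
A \emph{compact quantum group} (CQG) is a $C^*$-algebra $Q$ with a coassociative morphism $\Delta:Q\to Q\otimes Q$ for which each of $\Delta(Q)(1\otimes Q)$ and $\Delta(Q)(Q\otimes1)$ spans a dense subspace. A unitary matrix $U$ over $Q$ is a \emph{unitary corepresentation} if $\Delta(U_{ij})=\sum_kU_{ik}\otimes U_{kj}$, that is, $(\id\otimes\Delta)U=U_{(12)}U_{(13)}$.
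\end{df}

Morphisms of CQGs are required to respect $\Delta$, and the target of a surjective one is called a \emph{quantum subgroup} of its source. We use the following standard criterion.

\begin{prop}[{\cite[Prop.~3.8]{MD98}}]\label{prop:crit}
Suppose that a $C^*$-algebra $Q$ is generated by the entries of a biunitary $U$, and that a morphism $\Delta:Q\to Q\otimes Q$ satisfies $(\id\otimes\Delta)U=U_{(12)}U_{(13)}$. Then $(Q,\Delta)$ is a CQG.
\end{prop}

The basic example is $A_u(N)$, the universal $C^*$-algebra on the entries of an $N\times N$ biunitary $u$. The products $u_{ri}^*u_{sj}$ generate a $C^*$-subalgebra $PA_u(N)$. It is isomorphic to Wang's quantum group $A_{\mathrm{aut}}(M_N(\C))$ of trace-preserving automorphisms of $M_N(\C)$; see \cite{Ban97}, \cite[Cor.~4.1]{Ban99} and \cite[Prop.~3.1]{BV10}. We write $Q_n(N)$ for the free product of $n$ copies of $A_u(N)$ amalgamated over $PA_u(N)$. Free products of this kind are again CQGs \cite{Wan95}.

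\subsection{Finite spectral triples and their quantum isometries}

Let $(\B,H,D,\gamma,J)$ be a finite even real spectral triple \cite{CM08}, where $\B\subset\End(H)$ is a complex unital $*$-algebra. Assume that $J\xi=J_0\bar\xi$ for a real symmetric orthogonal matrix $J_0$, as will be the case for $F$. For a unitary $U\in\End(H)\otimes Q$ put $\Ad_U(Y)=UYU^*$.

\begin{df}
Let $Q$ be any $C^*$-algebra. A unitary $U\in\End(H)\otimes Q$ is \emph{admissible} if
\begin{subequations}
\begin{gather}
UD=DU,\qquad U\gamma=\gamma U,\label{eq:D}\\
\bar U=J_0UJ_0,\label{eq:J}\\
\Ad_U(\B)\subset\B\otimes Q.\label{eq:B}
\end{gather}
\end{subequations}
\end{df}

These are Goswami's conditions for orientation and real structure preserving isometries \cite{Gos10}, written in finite dimension. Indeed, \eqref{eq:J} is the matrix form of $(J\otimes *)U(\xi\otimes1)=U(J\xi\otimes1)$. Since states separate the points of $Q$, \eqref{eq:B} says that $(\id\otimes\varphi)\Ad_U(\B)\subset\B''=\B$ for every state $\varphi$.

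\begin{df}
The objects of the category $\cat$ are the pairs $(Q,U)$ formed by a CQG and an admissible unitary corepresentation. An object $(Q_0,U_0)$ is \emph{universal} if every object $(Q,U)$ satisfies $U=(\id\otimes\phi)U_0$ for exactly one CQG morphism $\phi:Q_0\to Q$. In that case $Q_0$ is denoted by $\qisot(D)$. The \emph{quantum isometry group} $\qiso(D)$ is the $C^*$-subalgebra generated by the entries of the matrices $\Ad_{U_0}(a)$, $a\in\B$.
\end{df}

\section{Quantum isometries of the internal space of the Standard Model}\label{sec:F}

\subsection{The finite geometry $F$}

Let $n\geq1$ be the number of generations. The Hilbert space is the sum of sixteen subspaces,
\begin{equation}\label{eq:H}
H_F=\bigoplus_{f=\nu,e,u,d}\ \bigoplus_{\chi=L,R}\bigl(f_\chi\oplus\bar f_\chi\bigr).
\end{equation}
The $f_\chi$ describe particles and the $\bar f_\chi$ antiparticles. Each is a copy of $\C^n$ for the leptons $f=\nu,e$, and a copy of $\C^3\otimes\C^n$ for the quarks $f=u,d$. The matrix $J_0$ exchanges $f_\chi$ with $\bar f_\chi$, and $J_F\xi=J_0\bar\xi$. The grading $\gamma_F$ equals $1$ on $f_L$ and $\bar f_R$, and $-1$ on $f_R$ and $\bar f_L$.

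An element $\el{\lambda,\lambda',q,m}$ of $B_F=\C\oplus\C\oplus M_2(\C)\oplus M_3(\C)$ acts as follows:
\begin{equation}\label{eq:rep}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
\nu_L\oplus e_L,\ \ u_L\oplus d_L&\nu_R,\ u_R&e_R,\ d_R&\bar\nu_\chi,\ \bar e_\chi&\bar u_\chi,\ \bar d_\chi\\ \hline
q\otimes1&\lambda&\lambda'&\lambda&m\otimes1
\end{array}
\end{equation}
In the first column, $q$ acts as a $2\times2$ block matrix on each of the two sums. The conditions $\lambda'=\bar\lambda$ and $q\in\mathbb H$ single out the real algebra $\C\oplus\mathbb H\oplus M_3(\C)$ of the Standard Model, whose complex span is $B_F$.

The Dirac operator depends on five $n\times n$ matrices, on which we make these assumptions:
\begin{itemize}\itemsep=0pt
\item $\Upsilon_e$ and $\Upsilon_u$ are diagonal, each with distinct, strictly positive diagonal entries;
\item $\Upsilon_d$ is positive and invertible, and $\Upsilon_\nu\geq0$;
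\item $\Upsilon_R$ is symmetric.
\end{itemize}
On a quark summand, $\Upsilon_f$ stands for $1\otimes\Upsilon_f$. Let $S$ have the four blocks $\Upsilon_f:f_R\to f_L$, and let $R$ have the single block $\Upsilon_R:\nu_R\to\bar\nu_R$, all other blocks being zero. Then
\begin{equation}\label{eq:Dirac}
D_F=S+S^*+J_F(S+S^*)J_F+R+R^*.
\end{equation}

This is the triple of \cite[Sec.~3]{BDD11}. There $H_F$ is written as $\C^2\otimes\C^4\otimes\C^4\otimes\C^n$, the factors being weak isospin, lepton or colour, the list $(f_L,\bar f_R,\bar f_L,f_R)$, and generation. That paper assumes in addition that $n\geq3$, that $\Upsilon_d$ has simple spectrum, and that the four $\Upsilon_f$ have pairwise disjoint spectra.

\subsection{The quantum isometries of $F$}

\begin{df}\label{df:Q}
Take unitaries $x_0,\dots,x_n$, biunitaries $T_1,\dots,T_n$ of size $3$, and a biunitary $V$ of size $n$. Put $X=\diag(x_1,\dots,x_n)$ and $T=\sum_kT_k\otimes e_{kk}$. Let $Q_F$ be the universal $C^*$-algebra on the $x_k$ and the entries of the $T_k$ and $V$, subject to
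\begin{subequations}\label{eq:rel}
\begin{gather}
(x_0X)\Upsilon_\nu=\Upsilon_\nu(x_0X)=\bar V\Upsilon_\nu=\Upsilon_\nu\bar V,\qquad V\Upsilon_R=\Upsilon_R\bar V,\label{eq:relA}\\
T\Upsilon_d=\Upsilon_dT,\label{eq:relB}\\
(T_k)_{ri}^*(T_k)_{sj}=(T_1)_{ri}^*(T_1)_{sj}\qquad(1\leq k\leq n;\ \ 1\leq i,j,r,s\leq3).\label{eq:relC}
\end{gather}
\end{subequations}
Let $U_F\in\End(H_F)\otimes Q_F$ be block diagonal with respect to \eqref{eq:H}, with blocks
\begin{equation}\label{eq:U}
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c|c|c|c}
&\nu_L&\nu_R&e_L,\ e_R&u_L,\ u_R&d_L,\ d_R\\ \hline
\text{on }f_\chi&x_0X&\bar V&X&T&x_0^*T\\
\text{on }\bar f_\chi&\bar Xx_0^*&V&\bar X&\bar T&\bar Tx_0
\end{array}
\end{equation}
\end{df}

\begin{prop}[Bhowmick--D'Andrea--D\k{a}browski]\label{prop:main}\leavevmode
\begin{enumerate}\itemsep=0pt
\item[(i)] There is a coproduct making $Q_F$ a CQG, with $\Delta(x_k)=x_k\otimes x_k$ for $0\leq k\leq n$ and with the $T_k$ and $V$ as corepresentations. This CQG is the quantum subgroup of $C(U(1))^{*(n+1)}*Q_n(3)*A_u(n)$ defined by \eqref{eq:relA} and \eqref{eq:relB}.
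\item[(ii)] The pair $(Q_F,U_F)$ is the universal object of $\cat$, so $\qisot(D_F)=Q_F$.
\item[(iii)] The coaction $\alpha=\Ad_{U_F}$ on $B_F$ fixes $\el{\lambda,\lambda',q,0}$ for diagonal $q$, and
\begin{gather*}
\alpha\el{0,0,e_{12},0}=\el{0,0,e_{12},0}\otimes x_0,\qquad
\alpha\el{0,0,e_{21},0}=\el{0,0,e_{21},0}\otimes x_0^*,\\
\alpha\el{0,0,0,e_{ij}}=\sum\nolimits_{r,s}\el{0,0,0,e_{rs}}\otimes(T_1)_{ri}^*(T_1)_{sj}.
\end{gather*}
\end{enumerate}
\end{prop}

We prove this in Sec.~\ref{sec:proof}. First we compare \eqref{eq:relB} with its form in \cite{BDD11}, and identify the quantum isometry group.

\begin{rem}\label{rem:CKM}
Suppose that $\Upsilon_d=C\delta C^*$, where $C$ is the unitary Cabibbo--Kobayashi--Maskawa matrix and $\delta$ is diagonal with distinct entries. For fixed $i,j$ let $t=\diag((T_1)_{ij},\dots,(T_n)_{ij})$. Then \eqref{eq:relB} says that each $C^*tC$ commutes with $\delta$, that is, that $C^*tC$ is diagonal. This is also the condition found in \cite[Lemma~6.5]{BDD11}. The relation printed in the statement there is
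\begin{equation}\label{eq:CKM}
\sum\nolimits_kC_{lk}\bar C_{l'k}\,(T_k)_{ij}=0\qquad(l\neq l'),
\end{equation}
which says instead that $CtC^*$ is diagonal.

The two are equivalent once the eigenvalues are ordered so that $C$ has no zero on its diagonal. Such an ordering always exists, because $\det C\neq0$. To see the equivalence, let $W$ be $C$ or $C^*$. If $t'=W^*tW$ is diagonal, the diagonal entries of $tW=Wt'$ give $t'=t$. So both conditions mean $tC=Ct$.

For an arbitrary ordering, $C$ must be replaced by $C^*$ in \eqref{eq:CKM}. For example, if the rows of $C$ are $(0,1,-1)/\sqrt2$, $(0,1,1)/\sqrt2$ and $(1,0,0)$, then \eqref{eq:relB} reads $T_1=T_2$, whereas \eqref{eq:CKM} reads $T_2=T_3$.
\end{rem}

\begin{cor}
We have $\qiso(D_F)\simeq C(U(1))*A_{\mathrm{aut}}(M_3(\C))$. The abelianization of this CQG is $C(U(1)\times PU(3))$.
\end{cor}

\begin{proof}
We follow the idea of \cite[Prop.~3.7 and Rem.~3.8]{BDD11}. Let $z$ and $u$ be the generators of $G=C(U(1))*A_u(3)$. The CQG morphism $G\to Q_F$ given by $z\mapsto x_0$, $u\mapsto T_1$ is injective. Indeed, the substitution
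\[
x_0\mapsto z,\qquad x_k\mapsto z^*,\qquad T_k\mapsto u\quad(1\leq k\leq n),\qquad V\mapsto1
\]
respects \eqref{eq:rel} and defines a left inverse. By Proposition~\ref{prop:main}(iii), $\qiso(D_F)$ is thus the subalgebra of $G$ generated by $z$ and $PA_u(3)$. Unital inclusions $A\subset A'$ and $B\subset B'$ induce an injection $A*B\to A'*B'$ \cite[Prop.~2.2]{ADEL04}, so this subalgebra is $C(U(1))*PA_u(3)\simeq C(U(1))*A_{\mathrm{aut}}(M_3(\C))$. A character of it is a pair consisting of a phase and an automorphism of $M_3(\C)$, which gives the last claim.
\end{proof}

\section{Proof of Proposition \ref{prop:main}}\label{sec:proof}

In this section $Q$ is an arbitrary $C^*$-algebra, with no coproduct assumed. For a unitary $U\in\End(H_F)\otimes Q$ let
\[
\E=\{Y\in\End(H_F):\ UY=YU\}.
\]
This is a unital $*$-algebra, so it contains the spectral projections of its self-adjoint elements.

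\begin{lemma}\label{lem:proj}
Let $U$ be a unitary satisfying \eqref{eq:J}.
\begin{enumerate}\itemsep=0pt
\item[(i)] If $Y\in\E$, then $J_FYJ_F\in\E$.
\item[(ii)] Assume also \eqref{eq:B}. If $Y\in\E$ and $b\in B_F$ satisfy $\tr(aY)=\tr(ab)$ for all $a\in B_F$, then $b\in\E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $Y$ has scalar entries, $UY=YU$ gives $\bar U\bar Y=\bar Y\bar U$. By \eqref{eq:J}, $U$ then commutes with $J_0\bar YJ_0=J_FYJ_F$.

(ii) Let $\tau=\tr\otimes\id$. By \eqref{eq:J} the matrix $\bar U$ is unitary, so $\sum_iU_{ij}U_{ik}^*=\delta_{jk}$. Hence $\tau(\Ad_U(A))=\tr(A)$ for every scalar matrix $A$.

Put $c=Y-b$ and $Z=\Ad_U(b)-b$, so that $\Ad_U(c)=c-Z$. Now $c$ is orthogonal to $B_F$ and $Z\in B_F\otimes Q$, so $\tau(c^*Z)=\tau(Z^*c)=0$. Therefore
\[
\tr(c^*c)=\tau\bigl(\Ad_U(c^*c)\bigr)=\tau\bigl((c-Z)^*(c-Z)\bigr)=\tr(c^*c)+\sum\nolimits_{i,j}Z_{ij}^*Z_{ij},
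\]
and $Z=0$.
\end{proof}

\begin{lemma}\label{lem:block}
Every admissible $U$ is block diagonal with respect to \eqref{eq:H}.
\end{lemma}

\begin{proof}
For $a=\el{\lambda,\lambda',q,m}$, table \eqref{eq:rep} gives
\[
\tr(a)=4n\,(2\lambda+\lambda'+\tr\,q+\tr\,m),\qquad
\tr(a\gamma_F)=4n\,(-\lambda-\lambda'+\tr\,q).
\]
In the second trace the contributions of $\bar f_L$ and $\bar f_R$ cancel. Thus $\tr(a\gamma_F)=\tr(ag)$ for $g=\el{-\frac12,-1,1,0}$, and $g\in\E$ by Lemma~\ref{lem:proj}(ii).

The spectral projections of $g$ for the eigenvalues $1,-1,0$ therefore lie in $\E$. They are the projections $P_L$ onto $\bigoplus_ff_L$, $P'$ onto $e_R\oplus d_R$, and $P_{\bar q}$ onto the antiquarks. The element $D_FP'D_F$ of $\E$ is $\Upsilon_e^2\oplus\Upsilon_d^2$ on $e_L\oplus d_L$ and zero elsewhere. So the projection $P''$ onto $e_L\oplus d_L$ lies in $\E$ too. By Lemma~\ref{lem:proj}(i), $\E$ contains
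\[
P_L,\qquad\tfrac12(1-\gamma_F)-J_FP_LJ_F,\qquad J_FP_{\bar q}J_F,\qquad P'+P''.
\]
These project onto the left-handed particles, the right-handed particles, the quarks, and the particles of type $e$ or $d$. The projection onto any $f_\chi$ is a product of some of them and their complements. Conjugating it by $J_F$ gives the projection onto $\bar f_\chi$.
\end{proof}

\begin{rem}\label{rem:spectra}
In \cite[Lemma~6.2]{BDD11} the types $\nu,e,u,d$ are separated by the eigenvalues of $D_F$. On the neutrinos these eigenvalues also depend on $\Upsilon_R$, so disjointness of the spectra of the $\Upsilon_f$ is not always enough for that argument. For instance, if $\Upsilon_\nu=0$ and $\Upsilon_R=\Upsilon_e$, every eigenvalue of $D_F$ on the electrons occurs on the neutrinos as well. Lemma~\ref{lem:block} includes such cases.
\end{rem}

\begin{proof}[\bf Proof of Proposition \ref{prop:main}]
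By Lemma~\ref{lem:block} and \eqref{eq:J}, an admissible $U$ has the form
\[
U=\bigoplus\nolimits_{f,\chi}\bigl(U_{f_\chi}\oplus\bar U_{f_\chi}\bigr),\qquad U_{f_\chi}\text{ biunitary}.
\]
Any matrix of this form, for example \eqref{eq:U}, is unitary, commutes with $\gamma_F$ and satisfies \eqref{eq:J}. We determine when it satisfies the two remaining conditions.

\medskip\noindent{\bf 1. The Dirac operator.}
Being block diagonal, $U$ commutes with $D_F$ if and only if it commutes with every block of $D_F$. By \eqref{eq:Dirac} and Lemma~\ref{lem:proj}(i), this means
\begin{equation}\label{eq:int}
U_{f_L}\Upsilon_f=\Upsilon_fU_{f_R}\quad(f=\nu,e,u,d),\qquad
\bar U_{\nu_R}\Upsilon_R=\Upsilon_RU_{\nu_R}.
\end{equation}
Suppose that $Y\Upsilon=\Upsilon Z$ with $Y,Z$ unitary and $\Upsilon\geq0$. Multiplying this equation by its adjoint, in both orders, gives $Y\Upsilon^2Y^*=\Upsilon^2=Z^*\Upsilon^2Z$. So $Y$ and $Z$ commute with the square root $\Upsilon$ of $\Upsilon^2$. Hence $Y\Upsilon=\Upsilon Y=Z\Upsilon=\Upsilon Z$, and $Y=Z$ if $\Upsilon$ is invertible. Since $\Upsilon_e$ and $\Upsilon_u$ are diagonal with distinct entries, \eqref{eq:int} is equivalent to the following conditions.
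\begin{enumerate}\itemsep=0pt
\item[(a)] $U_{e_L}=U_{e_R}=X$ and $U_{u_L}=U_{u_R}=T$, where $X=\diag(x_1,\dots,x_n)$ and $T=\sum_kT_k\otimes e_{kk}$ for some unitaries $x_k$ and biunitaries $T_k$.
\item[(b)] $U_{d_L}=U_{d_R}$, and this matrix commutes with $\Upsilon_d$.
\item[(c)] Relation \eqref{eq:relA} holds with $V:=\bar U_{\nu_R}$ and with $U_{\nu_L}$ in place of $x_0X$.
\end{enumerate}

\noindent{\bf 2. The algebra.}
Assume (a)--(c). For diagonal $q$, the element $\el{\lambda,\lambda',q,0}$ is a scalar on each summand of \eqref{eq:H}, so it commutes with $U$. These elements span $B_F$ together with $w=\el{0,0,e_{12},0}$, $w^*$ and the $\el{0,0,0,e_{ij}}$.

The nonzero blocks of $w$ are the identity matrices $e_L\to\nu_L$ and $d_L\to u_L$. In the same positions, $\Ad_U(w)$ has the blocks $U_{\nu_L}X^*$ and $TU_{d_L}^*$. So $\Ad_U(w)$ lies in $B_F\otimes Q$ if and only if it equals $w\otimes x_0$ for some $x_0\in Q$, necessarily unitary. This says that
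\[
U_{\nu_L}=x_0X,\qquad U_{d_L}=x_0^*T.
\]
Then $\Ad_U(w^*)=w^*\otimes x_0^*$, the blocks of $U$ are those of \eqref{eq:U}, and (b) and (c) become \eqref{eq:relB} and \eqref{eq:relA}.

Finally, $\Ad_U\el{0,0,0,e_{ij}}$ is supported on the antiquarks and is diagonal in the generation index. In generation $k$ it equals $\bar T_k\,e_{ij}\,(\bar T_k)^*$ on all four antiquark summands, because $x_0$ cancels on $\bar d_\chi$. The $(r,s)$ entry of this matrix is $(T_k)_{ri}^*(T_k)_{sj}$. Membership in $B_F\otimes Q$ means that it does not depend on $k$, which is \eqref{eq:relC}. We have also obtained the formulas in (iii).

\medskip\noindent{\bf 3. The universal property and the coproduct.}
By Steps 1 and 2, the admissible matrices over $Q$ are exactly the matrices $(\id\otimes\phi)U_F$, where $\phi:Q_F\to Q$ is a $C^*$-algebra morphism. The entries of $U_F$ generate $Q_F$, since $x_0=(x_0x_1)x_1^*$, so $\phi$ is unique.

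In particular $U_F$ is admissible. So is the matrix $(U_F)_{(12)}(U_F)_{(13)}$ over $Q_F\otimes Q_F$: conditions \eqref{eq:D} and \eqref{eq:B} pass to products, and so does \eqref{eq:J} because the entries of the two factors commute. Hence there is a morphism $\Delta:Q_F\to Q_F\otimes Q_F$ with
\[
(\id\otimes\Delta)U_F=(U_F)_{(12)}(U_F)_{(13)},
\]
and $(Q_F,\Delta)$ is a CQG by Proposition~\ref{prop:crit}. The blocks of this identity give the values of $\Delta$ stated in (i). The free product in (i) has the same generators and the same coproduct formulas, with \eqref{eq:relC} as its only relation beyond (bi)unitarity. This proves (i).

If $(Q,U)$ is an object of $\cat$ and $\phi$ is the corresponding morphism, then $\Delta_Q\circ\phi$ and $(\phi\otimes\phi)\circ\Delta$ agree on the entries of $U_F$. So $\phi$ is a CQG morphism, and (ii) follows.
\end{proof}

\begin{thebibliography}{99}
\footnotesize\itemsep=0pt

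\bibitem{ADEL04} S.~Armstrong, K.~Dykema, R.~Exel and H.~Li, \textit{On embeddings of full amalgamated free product $C^*$-algebras}, Proc. Amer. Math. Soc. \textbf{132} (2004), 2019--2030.

\bibitem{Ban97} T.~Banica, \textit{Le groupe quantique compact libre $U(n)$}, Commun. Math. Phys. \textbf{190} (1997), 143--172.

\bibitem{Ban99} T.~Banica, \textit{Symmetries of a generic coaction}, Math. Ann. \textbf{314} (1999), 763--780.

\bibitem{Ban05} T.~Banica, \textit{Quantum automorphism groups of homogeneous graphs}, J. Funct. Anal. \textbf{224} (2005), 243--280.

\bibitem{BV10} T.~Banica and R.~Vergnioux, \textit{Invariants of the half-liberated orthogonal group}, Ann. Inst. Fourier \textbf{60} (2010), 2137--2164.

\bibitem{BDD11} J.~Bhowmick, F.~D'Andrea and L.~D\k{a}browski, \textit{Quantum isometries of the finite noncommutative geometry of the Standard Model}, Commun. Math. Phys. \textbf{307} (2011), 101--131. Statements and numbering are quoted from arXiv:1009.2850.

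\bibitem{BDDD14} J.~Bhowmick, F.~D'Andrea, B.~Das and L.~D\k{a}browski, \textit{Quantum gauge symmetries in noncommutative geometry}, J. Noncommut. Geom. \textbf{8} (2014), 433--471.

\bibitem{BG09} J.~Bhowmick and D.~Goswami, \textit{Quantum group of orientation-preserving Riemannian isometries}, J. Funct. Anal. \textbf{257} (2009), 2530--2572.

\bibitem{CCM07} A.H.~Chamseddine, A.~Connes and M.~Marcolli, \textit{Gravity and the standard model with neutrino mixing}, Adv. Theor. Math. Phys. \textbf{11} (2007), 991--1089.

\bibitem{Con94} A.~Connes, \textit{Noncommutative Geometry}, Academic Press, 1994.

\bibitem{CM08} A.~Connes and M.~Marcolli, \textit{Noncommutative Geometry, Quantum Fields and Motives}, AMS Colloquium Publications \textbf{55}, 2008.

\bibitem{DFY14} K.~De Commer, A.~Freslon and M.~Yamashita, \textit{CCAP for universal discrete quantum groups}, Commun. Math. Phys. \textbf{331} (2014), 677--701; arXiv:1306.6064.

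\bibitem{Gos09} D.~Goswami, \textit{Quantum group of isometries in classical and noncommutative geometry}, Commun. Math. Phys. \textbf{285} (2009), 141--160.

\bibitem{Gos10} D.~Goswami, \textit{Quantum isometry group for spectral triples with real structure}, SIGMA \textbf{6} (2010), 007.

\bibitem{GB16} D.~Goswami and J.~Bhowmick, \textit{Quantum Isometry Groups}, Infosys Science Foundation Series, Springer, 2016.

\bibitem{Kra98} T.~Krajewski, \textit{Classification of finite spectral triples}, J. Geom. Phys. \textbf{28} (1998), 1--30.

\bibitem{MD98} A.~Maes and A.~Van Daele, \textit{Notes on compact quantum groups}, Nieuw Arch. Wisk. \textbf{16} (1998), 73--112; arXiv:math/9803122.

\bibitem{PS98} M.~Paschke and A.~Sitarz, \textit{Discrete spectral triples and their symmetries}, J. Math. Phys. \textbf{39} (1998), 6191--6205.

\bibitem{Wan95} S.~Wang, \textit{Free products of compact quantum groups}, Commun. Math. Phys. \textbf{167} (1995), 671--692.

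\bibitem{Wan98} S.~Wang, \textit{Quantum symmetry groups of finite spaces}, Commun. Math. Phys. \textbf{195} (1998), 195--211.

\bibitem{Wor87} S.L.~Woronowicz, \textit{Compact matrix pseudogroups}, Commun. Math. Phys. \textbf{111} (1987), 613--665.

\end{thebibliography}
\end{document}
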